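\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathbf f}
\newcommand{\gb}{\mathbf g}
\newcommand{\e}{\mathbf e}
\newcommand{\vb}{\mathbf v}

\begin{document}
\title{On the number of variables needed for deflation\\ and multiplicity structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi$ be an isolated root of multiplicity $\delta$ of $N$ polynomials of degree at most $d$ in $n$ variables. Hauenstein, Mourrain and Szanto made $\xi$ and its multiplicity structure a simple root of an exact system with up to $n\delta(\delta-1)/2$ new variables. This paper reduces that number from quadratic to linear in $\delta$. For $N=n$ we give a square system of degree at most $d$ with at most $2n(\delta-1)$ new variables. For any $N$, we show that $O(N\delta\log\log\delta)$ new variables suffice in polynomial degree, and that none are needed in degree $(nd\delta)^{O(\log\log\delta)}$, at polynomial evaluation cost. We also prove lower bounds, which hold already for square systems. Polynomial degree requires $\delta^{1-\epsilon}$ new variables, and the absence of new variables requires degree $\delta^{(1-o(1))\ln\ln\delta}$.
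\end{abstract}

\section{Introduction}

Newton's method loses its quadratic convergence at a singular root. Deflation recovers it by passing to another system in which the root is simple. Often one also wants the multiplicity structure, that is, the local algebra of the root or, dually, its inverse system.

The main theorem of Hauenstein, Mourrain and Szanto \cite[Theorem 4.11]{HMS} does both in one step. Their new unknowns are the entries of the multiplication matrices of the local algebra. This gives up to $n\delta(\delta-1)/2$ new variables, subject to normal form equations and commutation relations. The system is exact: no approximation of the root enters its coefficients.

Two questions motivate the present work. First, it is observed in \cite[Remark 4.6]{HMS} that $(n-1)(\delta-1)$ parameters are enough in breadth one, and for one family of breadth two. Is a linear number always enough? Second, the other deflation of \cite{HMS} uses no new variables but discards the multiplicity structure. What is the price of keeping the structure without new variables?

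\subsection{Related work.}

Iterated deflation with new variables is analyzed in \cite{LVZ}, and without new variables in \cite{GY,HMS}. Lecerf \cite{Lecerf} gave a quadratically convergent $\m$-adic iteration whose overhead grows with the square of the multiplicity. These methods concern the root alone.

The inverse system can be computed by Macaulay's method \cite{Mac} or by the integration method \cite{Mourrain,MM}. Cramer's rule applied to Macaulay's matrix gives formulas of degree up to $\binom{n+\delta}{n}$, and minors of this kind define the multiplicity operators of \cite{BN}. In breadth one, Li and Zhi \cite{LZ} refine the root and its inverse system using $n\delta$ variables. For arbitrary breadth, the later certification method of Mantzaflaris, Mourrain and Szanto \cite{MMS} rests on a system equivalent to that of \cite{HMS}. We know of no earlier general bound that is subquadratic in $\delta$ for systems of polynomial degree.

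Puiseux expansions of homotopy paths are the basis of endgames \cite{MSW,KKZ}, where they are fitted to sample points. Below, their coefficients are unknowns of an exact system. We use several classical ideas. The linearization of truncated arcs is a form of Hensel's lemma, as in \cite{DL}. Testing ideal membership by residues is the duality approach to the Brian\c con--Skoda theorem \cite{LT}. Theorem~\ref{thm:compress} uses Kronecker's device of differentiating the equation of a generic projection, and Proposition~\ref{prop:count} counts parameters in the manner of Iarrobino \cite{Iar}.

\subsection{Contributions.}

We measure a deflation by its number of new variables, its degree and its evaluation cost. Degree and cost cover both the equations and the formula that returns the multiplication matrices. We call the deflation \emph{intrinsic} if this formula involves only the new variables, as in \cite{HMS}. Precise definitions are in Section~\ref{sec:prelim}. With $\kappa$ the breadth of the root, put
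$$L=1+\log_2\min(\kappa,\log_2\delta)\le 1+\log_2\log_2\delta .$$
We prove the following upper bounds. All exponents and implied constants are absolute.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & systems & new variables & degree & cost & intrinsic\\
\hline
\cite{HMS} & any $N$ & $n\delta(\delta-1)/2$ & polynomial & polynomial & yes\\
\hline
Theorem \ref{thm:square} & $N=n$ & $2n(\delta-1)$ & polynomial & polynomial & no\\
Theorem \ref{thm:square} & $N=n$ & $(\kappa+1)n(\delta-1)$ & polynomial & polynomial & yes\\
Theorem \ref{thm:intrinsic} & $N=n$ & $3n(\delta-1)$ & polynomial & polynomial & yes\\
\hline
Theorem \ref{thm:zero} & any $N$ & $0$ & $(nd\delta)^{O(L)}$ & polynomial & no\\
Theorem \ref{thm:intrinsic} & any $N$ & $N(\delta-1)$ & $(nd\delta)^{O(L)}$ & polynomial & yes\\
Theorem \ref{thm:compress} & any $N$ & $O(N\delta L)$ & polynomial & not bounded & yes\\
\hline
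\end{tabular}
\end{center}

The equations of Theorem~\ref{thm:square} come from evaluating the input on truncated power series. They have degree at most $d$ and contain no commutation relations. Note that $\kappa\le\log_2\delta$ when $N=n$.

Section~\ref{sec:ex} gives three lower bounds.
\begin{itemize}
\item An intrinsic deflation can need $(n-1)(\delta-1)$ new variables for $N=n$, and $(1-o(1))N\delta$ for larger $N$. So $3n(\delta-1)$ has the optimal order, and $N(\delta-1)$ has the optimal constant.
\item Any deflation of polynomial degree can need $\delta^{1-\epsilon}$ new variables. So the exponent $1$ is optimal even when the deflation is not intrinsic.
\item A deflation without new variables can need degree $\delta^{(1-o(1))\ln\ln\delta}$. So the exponent $O(\log\log\delta)$ is optimal.
\end{itemize}

One gap remains. For $N>n$ we do not obtain $O(N\delta)$ variables, polynomial degree and polynomial cost all at once. Also, as in \cite{HMS}, the constructions depend on discrete data at the root, such as monomial bases and nonsingular submatrices. We do not study the numerical detection of these data.

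\section{Preliminaries}\label{sec:prelim}

Let $\fb=(f_1,\dots,f_N)$ be nonzero polynomials in $\C[x]=\C[x_1,\dots,x_n]$ of degree at most $d$. Let $a$ be the list of their coefficients on a fixed support, and $|a|$ its length. Let $\xi$ be an isolated singular root, $\m$ its maximal ideal, $Q$ the $\m$-primary component of $(\fb)$, and $A=\C[x]/Q$. The multiplicity is $\delta=\dim A\ge2$, and $\m^\delta\subset Q$. The breadth $\kappa=\dim \m A/\m^2A$ is the dimension of the kernel of the Jacobian matrix $J$ of $\fb$ at $\xi$. It satisfies $1\le\kappa<\delta$.

Fix a primal basis $\{(x-\xi)^\alpha\}_{\alpha\in E}$ of $A$, closed under division, with coordinate vectors $\e_\alpha$. Let $M=(M_1,\dots,M_n)$, where $M_i$ is the matrix of multiplication by $x_i-\xi_i$. This is the multiplicity structure: the coordinates of $p\mapsto p(\xi+M)\e_0$ form the dual basis of the inverse system. A root of a possibly overdetermined system is \emph{simple} if the Jacobian matrix is injective there.

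\begin{definition}
A \emph{formula} for $\beta\in\C^k$ in terms of $\omega\in\C^l$ is a list $P_0,\dots,P_k$ of polynomials over $\Q$ with $P_0(\omega)\ne0$ and $\beta_i=P_i(\omega)/P_0(\omega)$. Its \emph{degree} is the largest total degree of the $P_i$, taken to be at least $1$. Its \emph{cost} is the number of arithmetic operations needed to evaluate them, where we may divide by quantities that are nonzero at $\omega$. The cost is \emph{polynomial} if it is $(nd\delta|a|)^{O(1)}$. A formula is \emph{small} if it has polynomial cost and degree $(nd\delta)^{O(1)}$.
\end{definition}

We use three facts throughout. When formulas are composed, degrees multiply and costs add, up to a polynomial overhead for clearing denominators. A quantity known to vanish at $\omega$ may be replaced by $0$. Finally, solvable linear systems with a common matrix of rank $R$ have solutions given by a formula of degree $R$ in their entries. This is Cramer's rule, and it uses only $R$ columns of the matrix.

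\begin{definition}
An \emph{exact deflation} of $(\fb,\xi)$ with $v$ new variables consists of:
\begin{enumerate}
\item a system $F$ of $n+v$ polynomials in $\Q[\mathbf a,z,u]$, where $\mathbf a$ are indeterminate coefficients, $z=(z_1,\dots,z_n)$ and $u=(u_1,\dots,u_v)$;
\item a simple root $(\xi,u^*)$ of $F(a,z,u)$;
\item a formula $\mu$ for $M$ in terms of $(a,\xi,u^*)$.
\end{enumerate}
Its degree and cost are those of $F$ and $\mu$ together. It is \emph{intrinsic} if $\mu$ involves only $u$.
\end{definition}

\begin{remark}
Our theorems hold for all complex inputs, while $F$ and $\mu$ are defined over $\Q$. For a fixed support and a fixed $E$, the pairs $(a,\xi)$ for which a given $(F,\mu)$ works form a constructible set. A countable cover of a complex constructible set by constructible sets has a finite subcover. So each theorem provides a finite list of universal systems that covers all inputs of a given format.
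\end{remark}

The next lemma is a variant of \cite[Theorem 4.11]{HMS}, with traces in place of triangular matrices. To evaluate a polynomial at matrices that may not commute, we fix an order of the factors in each monomial.

\begin{lemma}\label{lem:rigid}
The point $(z,X)=(\xi,M)$ is a simple root of
\begin{equation}\label{eq:rigid}
X_iX_j=X_jX_i,\qquad X^\alpha\e_0=\e_\alpha\ \ (\alpha\in E),\qquad f_k(z+X)\e_0=0,\qquad \operatorname{tr}X_i=0 .
\end{equation}
\end{lemma}
\begin{proof}
It is clearly a root. Let $(z,X)$ be a solution over $\C[\epsilon]/(\epsilon^2)$ reducing to $(\xi,M)$. The matrices $z_i-\xi_i+X_i$ commute and are nilpotent. So the kernel of the surjection $p\mapsto p(z+X)\e_0$ is an ideal containing $\fb$ and a power of $\m$, and hence $Q$. By dimension we get an isomorphism $A[\epsilon]\to\C[\epsilon]^\delta$, and it turns multiplication by $x_i$ into $z_i+X_i$. Taking traces gives $\delta\xi_i=\delta z_i$. The isomorphism therefore sends $(x-\xi)^\alpha$ to $\e_\alpha$, so $X=M$.
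\end{proof}

\begin{corollary}\label{cor:pull}
Let $\mu$ be a formula for $M$ in terms of $(a,\xi,u^*)$. Let $G\subset\Q[\mathbf a,z,u]$ be a system vanishing at this point. Suppose that no nonzero vector $\dot u$ is killed there by both $\partial_u\mu$ and $\partial_uG$. Then $\mu$ and some $n+v$ equations, chosen from $G$ and from \eqref{eq:rigid} with $X=\mu$ and denominators cleared, form an exact deflation.
\end{corollary}
\begin{proof}
A tangent vector $(\dot z,\dot u)$ to all these equations has $\dot z=0$ and $\partial_u\mu\cdot\dot u=0$ by Lemma~\ref{lem:rigid}. Hence $\dot u=0$. Now choose $n+v$ independent rows of the Jacobian matrix.
\end{proof}

Substituting $\mu$ in \eqref{eq:rigid} multiplies its degree by $O(d+\delta)$ and adds a polynomial cost.

\section{Deflation using arcs}\label{sec:arcs}

In this section $N=n$.

\subsection{Truncated arcs}

\begin{lemma}\label{lem:arcs}
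For general $c\in\Q^n\setminus\{0\}$ there are convergent arcs $\gamma_b(s)$ with $\gamma_b(0)=\xi$, and integers $w_b\ge1$ with $\sum_bw_b=\delta$, such that:
\begin{enumerate}
\item for small $t\ne0$, the points $\gamma_b(s)$ with $s^{w_b}=t$ are the $\delta$ solutions of $\fb(x)=tc$ near $\xi$;
\item $s^{w_b-1}J(\gamma_b(s))^{-1}$ is a matrix of power series;
\item $\det J(\gamma_b(s))$ has order at most $\kappa(w_b-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\fb$ is proper from a suitable bounded neighborhood of $\xi$ onto a neighborhood of $0$, with $\xi$ the only preimage of $0$. It is an unramified $\delta$-sheeted covering outside an analytic hypersurface. Take $c$ outside the tangent cone of this hypersurface at $0$. Then $tc'$ avoids the hypersurface for all $t$ in a small punctured disc and all $c'$ in a small ball around $c$.

The solutions of $\fb(x)=tc'$ form a covering of this product, whose fundamental group is $\mathbb Z$. So its components are parametrized by holomorphic maps $\gamma_b(s,c')$ with
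$$\fb(\gamma_b(s,c'))=s^{w_b}c'.$$
These maps are bounded, so they extend to $s=0$, where their value is $\xi$. This proves (1).

Differentiating with respect to $c'$ gives $J(\gamma_b)\,\partial_{c'}\gamma_b=s^{w_b}\mathrm{Id}$. Since $\partial_{c'}\gamma_b$ vanishes at $s=0$, we get (2). Thus the entries of the Smith form of $J(\gamma_b)$ have order at most $w_b-1$. Of these, $n-\kappa$ are units, which gives (3).
\end{proof}

Fix an integer $k\ge1$ and put $p_b=(k+1)(w_b-1)+1$. We take unknown arcs with a common origin,
$$\eta_b(s)=z+\sum_{j=1}^{p_b-1}u_{b,j}s^j,\qquad z,\ u_{b,j}\in\C^n,$$
and compare coefficients in
\begin{equation}\label{eq:arc}
\fb(\eta_b(s))\equiv s^{w_b}c \pmod{s^{p_b}}\qquad\text{for all }b.
\end{equation}
There are at most $(k+1)n(\delta-1)$ new variables. The equations have degree at most $d$ in the unknowns and degree one in $a$.

\begin{proposition}\label{prop:arc}
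After setting suitable new variables to zero and deleting suitable equations, \eqref{eq:arc} is a square system with a simple root $(\xi,u^*)$. The corresponding arcs satisfy $\eta_b^*\equiv\gamma_b \pmod{s^{k(w_b-1)+1}}$.
\end{proposition}
\begin{proof}
Consider one arc and drop the index $b$. Put $q=p-w+1=k(w-1)+1$, so that $q\ge w$ and $2q\ge p$. Let $T$ be the kernel of $J(\gamma)$ on $(\C[s]/s^p)^n$. By Lemma~\ref{lem:arcs}(2), every $h\in T$ satisfies $s^{w-1}h=0$, so $h$ is divisible by $s^q$. Hence
$$\fb(\gamma+h)\equiv\fb(\gamma)+J(\gamma)h\equiv s^wc\pmod{s^p}.$$

Choose a set $Z$ of coefficient positions such that the projection $T\to\C^Z$ is an isomorphism. These positions have order at least $q\ge1$, so they belong to new variables. Set these variables to zero. Exactly one element $\eta^*$ of $\gamma+T$ vanishes on $Z$, and it solves \eqref{eq:arc}. By Lemma~\ref{lem:arcs}(2) again,
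\begin{equation}\label{eq:sameJ}
J(\eta^*)=J(\gamma)+O(s^w)=(\mathrm{Id}+O(s))\,J(\gamma).
\end{equation}
So a tangent vector $\dot\eta$ to \eqref{eq:arc} at $\eta^*$ lies in $T$. It also vanishes on $Z$, and is therefore zero.

We do this for every $b$. All the $\eta_b^*$ have origin $\xi$, so together they give a root with injective Jacobian matrix. Keep a maximal set of independent rows.
\end{proof}

\begin{example}
Take $\fb=(x_1+x_2^2,\ x_1^2+x_2^2)$ at the origin, as in \cite[Example 3.3]{HMS}, with $c=(0,1)$ and $k=1$. There is one arc, with $w=2$, and $T$ is spanned by $(0,s^2)$. With $\eta=(z_1+u_1s+u_3s^2,\ z_2+u_2s)$ we obtain
$$z_1+z_2^2,\quad u_1+2z_2u_2,\quad u_3+u_2^2,\quad 2z_1u_1+2z_2u_2,\quad 2z_1u_3+u_1^2+u_2^2-1 .$$
This system has the simple root $(z_1,z_2,u_1,u_2,u_3)=(0,0,0,1,-1)$.
\end{example}

\subsection{Recovering the local algebra}

We use two properties of the Grothendieck residue $\operatorname{Res}$ of $\fb$ at $\xi$ \cite[Chapter 5]{GH}. First, $\operatorname{Res}(g)$ is the limit of $\sum g(x)/\det J(x)$, summed over the solutions near $\xi$ of $\fb(x)=y$, as $y\to0$ through regular values. Second, if $\operatorname{Res}(gh)=0$ for all polynomials $h$, then $g\in Q$.

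Put $q_b=\kappa(w_b-1)+1$ and define
$$\phi:\C[x]\to\prod_b\C[s]/(s^{q_b}),\qquad g\mapsto (g(\gamma_b))_b .$$
The target has dimension at most $\kappa\delta$. Let $R$ be the image of $\phi$ and let $\tau=(s^{w_b})_b$.

\begin{lemma}\label{lem:alg}
We have $\tau\in R$, and $\phi$ induces an isomorphism $A\cong R/\tau R$.
\end{lemma}
\begin{proof}
If $\phi(g)=0$, then $gh/\det J$ tends to zero along every $\gamma_b$, by Lemma~\ref{lem:arcs}(3). Thus $\operatorname{Res}(gh)=0$ for all $h$, and $g\in Q$. Since $\ker\phi$ also contains a power of $\m$, we get $Q=(\fb)+\ker\phi$. Finally, $\phi(f_i)=c_i\tau$ and $c\ne0$.
\end{proof}

\begin{theorem}\label{thm:square}
Let $N=n$, and consider the square system of Proposition~\ref{prop:arc}, which has degree at most $d$ in its unknowns.
\begin{enumerate}
\item For $k=\kappa$ it gives a small intrinsic exact deflation with at most $(\kappa+1)n(\delta-1)$ new variables.
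\item For $k=1$ it gives a small exact deflation with at most $2n(\delta-1)$ new variables.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Here $\eta_b^*\equiv\gamma_b$ modulo $s^{q_b}$, so the coefficients of $\psi_i=\phi(x_i-\xi_i)$ are zero or coordinates of $u^*$. By Lemma~\ref{lem:alg}, column $\alpha$ of $M_i$ is the unique vector $(\nu_{\alpha'})$ for which
$$\psi_i\psi^\alpha=\sum_{\alpha'\in E}\nu_{\alpha'}\psi^{\alpha'}+\sum_{|\beta|<\kappa\delta}\nu'_\beta\,\tau\psi^\beta$$
is solvable in $\nu'$. This linear system has at most $\kappa\delta$ rows, and its entries have degree at most $\kappa\delta$ in $u^*$. Cramer's rule gives a small formula.

(2) By the proof of (1), it suffices to give a small formula for each $\gamma_b$ modulo $s^{\kappa\delta}$. Drop the index $b$ and write $\gamma=\eta^*+s^w\theta$ with $\theta\in\C[[s]]^n$. By \eqref{eq:sameJ}, $W=s^{w-1}J(\eta^*)^{-1}$ is a matrix of power series. Let $G_i(s,\theta)$ be the part of degree $i$ in $\theta$ of $\fb(\eta^*+\theta)$. Expanding $\fb(\gamma)=s^wc$ and multiplying by $s^{1-2w}W$ gives
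\begin{equation}\label{eq:hensel}
\theta=\theta^0-\sum_{i\ge2}s^{(i-2)w+1}\,W\,G_i(s,\theta),\qquad \theta^0=s^{1-2w}W\bigl(s^wc-\fb(\eta^*)\bigr).
\end{equation}
In particular $\theta^0$ is a power series.

The order $\rho$ of $\det J(\eta^*)$ is at most $\kappa\delta$. Computing the adjugate of $J(\eta^*)$ and inverting the unit $s^{-\rho}\det J(\eta^*)$ gives a small formula for the coefficients of $W$ and $\theta^0$ up to order $\kappa\delta$. Let $\omega$ be the list of these coefficients together with $(a,\xi,u^*)$.

We claim that, for $j<\kappa\delta$, \eqref{eq:hensel} expresses the coefficient $\theta_j$ of $s^j$ as a polynomial of degree at most $(2j+1)d$ in $\omega$. The coefficients of $WG_i$ have degree at most $d$ in $\omega$, and $(i-2)w+1\ge i-1$. So the $i$th term contributes products of entries of $\theta_{j_1},\dots,\theta_{j_i}$ with $\sum_lj_l\le j-i+1$. By induction, its degree is at most
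$$d+d\sum_l(2j_l+1)\le(2j+3-i)d\le(2j+1)d .$$
These polynomials are evaluated at polynomial cost by iterating \eqref{eq:hensel} $\kappa\delta$ times on truncated series.
\end{proof}

\begin{example}
For $\fb=(x_1^2,x_2^2)$ and $c=(1,1)$ the arcs are $(s,s)$ and $(s,-s)$. The algebra $R\subset(\C[s]/s^3)^2$ has the basis $1$, $(s,s)$, $(s,-s)$, $(s^2,-s^2)$, $\tau$. The quotient $R/\tau R$ has the expected basis $1,x_1,x_2,x_1x_2$.
\end{example}

For the first system of \cite[Section 5.3]{HMS}, where $n=4$ and $\delta=131$, the general bound on the number of new variables drops from $34060$ to $1040$.

\section{The multiplicity structure}\label{sec:mult}

From now on $N$ is arbitrary.

\subsection{Deflation without new variables}

We rebuild $A$ from a short chain of general linear sections. We need the Eakin--Sathaye theorem \cite{ES}, in its graded form (see \cite{Cav}): if $R$ is a standard graded $\C$-algebra and $\dim R_p<\binom{p+r}{r}$, then the quotient of $R$ by $r$ general linear forms vanishes in degree $p$.

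Take as coordinates $n$ general linear forms $y_1,\dots,y_n$ in $x-\xi$ with rational coefficients, and let $g_k(y)=f_k(x)$. We evaluate $g_k$ by substituting in $f_k$. Put $A_r=A/(y_1,\dots,y_r)$. The theorem applied to the associated graded ring of $A$, together with Nakayama's lemma, gives
\begin{equation}\label{eq:ES}
A_\kappa=\C,\qquad\text{and}\qquad \m^pA_r=0\quad\text{whenever}\quad \binom{p+r}{r}>\delta .
\end{equation}
Choose a basis $\{y^\alpha\}_{\alpha\in E_r}$ of $A_r$, closed under division, and let $M^{(r)}$ be the multiplication matrices of the $y_i$ in this basis.

\begin{proposition}\label{prop:step}
Let $0\le r'<r\le n$ and $0\le q<\delta$. Suppose that $\m^{q+1}A_{r'}=0$ and $\binom{q+r-r'}{q}\le\delta^4$. Then there is a small formula for $M^{(r')}$ in terms of $(a,\xi,M^{(r)})$.
\end{proposition}
\begin{proof}
Let $\n=(y_{r'+1},\dots,y_r)$ and $S=\C[y_{r'+1},\dots,y_r]/\n^{q+1}$, so that $\dim S\le\delta^4$. Then $A'=A_{r'}$ is an $S$-algebra with $A'/\n A'=A_r$. Let $h=\dim A_r$. By Nakayama's lemma, the row vector $\vb=(y^\alpha)_{\alpha\in E_r}$ defines a surjection $S^h\to A'$.

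For $h\times h$ matrices $X=(X_{r+1},\dots,X_n)$ over $S$ with $X_i\equiv M_i^{(r)}$ modulo $\n$, define the \emph{defects}
$$\varepsilon_i=y_i\vb-\vb X_i\in (A')^h .$$
Our first aim is to make them vanish. Let $\rho_j(X)\in S^h$ run through the vectors
$$(X_iX_{i'}-X_{i'}X_i)\e_\alpha,\qquad X^\alpha\e_0-\e_\alpha,\qquad g_k(0,\dots,0,y_{r'+1},\dots,y_r,X)\e_0,$$
where $\alpha\in E_r$. They lie in $\n S^h$. Each has the form $\sum_\alpha R_{j,\alpha}(X)\e_\alpha$, where the $R_{j,\alpha}$ are noncommutative polynomials over $S$ and $\sum_\alpha R_{j,\alpha}(y)y^\alpha=0$ in $A'$. Apply the identity
\begin{equation}\label{eq:tel}
y_{i_1}\cdots y_{i_l}\vb-\vb X_{i_1}\cdots X_{i_l}=\sum_{t=1}^l y_{i_1}\cdots y_{i_{t-1}}\,\varepsilon_{i_t}\,X_{i_{t+1}}\cdots X_{i_l}
\end{equation}
to each word of each $R_{j,\alpha}$. We get $(\vb\rho_j(X))_j=-\Gamma(X)\varepsilon$, where $\varepsilon=(\varepsilon_{i,\alpha})$ lists the entries of the defects and $\Gamma(X)$ is a matrix over $A'$. Modulo $\m$ only the terms $t=1$ of \eqref{eq:tel} contribute to $\Gamma(X)$. Hence $\Gamma(X)$ reduces to a complex matrix $\Gamma^0$ that does not depend on $X$.

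\emph{The matrix $\Gamma^0$ is injective.} This is the stopping criterion of the integration method \cite{Mourrain}; here is a direct proof. For row vectors $\epsilon_i\in\C^h$ put
$$\tilde M_i=\begin{pmatrix}M_i^{(r)}&0\\ \epsilon_i&0\end{pmatrix}\qquad(i>r).$$
Reduce the coefficients of the $R_{j,\alpha}$ modulo $\n$. Then the vector $\sum_\alpha R_{j,\alpha}(\tilde M)\e_\alpha$ has its first $h$ coordinates equal to zero, and its last equal to $(\Gamma^0\epsilon)_j$. This gives a small formula for $\Gamma^0$.

Suppose that $\Gamma^0\epsilon=0$. Then the nilpotent matrices $\tilde M_i$ commute, and the module generated by $\e_0$ is a quotient of $A_r$ containing every $\e_\alpha$. By dimension it is $\C^h\oplus0$. Since it is stable under the $\tilde M_i$, we get $\epsilon=0$.

\emph{Removing the defects.} Let $K$ be a left inverse of $\Gamma^0$, given by Cramer's rule. Start from $X_i=M_i^{(r)}$ and repeat the simultaneous update
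\begin{equation}\label{eq:update}
X_i\e_\alpha\ \longleftarrow\ X_i\e_\alpha-\sum_jK_{(i,\alpha),j}\,\rho_j(X).
\end{equation}
It preserves $X$ modulo $\n$ and replaces $\varepsilon$ by $(\mathrm{Id}-K\Gamma(X))\varepsilon$. The entries of $\mathrm{Id}-K\Gamma(X)$ lie in $\m A'$. So $\varepsilon=0$ after $\delta$ updates, and the cost is polynomial.

To bound the degree, write $X=M^{(r)}+Y$, and omit from \eqref{eq:update} the constant terms of the $\rho_j$, which are known to vanish. An update is then a polynomial map in $Y$ and $y$, without constant term. Its coefficients have degree at most $D_0=d+\delta+2$ in $(a,\xi,M^{(r)},K)$. After $l$ updates, the coefficient of $y^\beta$ in $Y$ has degree at most $lD_0|\beta|$. This follows by induction from $D_0+(l-1)D_0|\beta|\le lD_0|\beta|$, which holds because $|\beta|\ge1$. Thus the final $X$ has a small formula.

\emph{Computing the quotient.} Let $Z\subset S^h$ be the smallest subspace that contains the $\rho_j(X)$ and is stable under $S$ and the $X_i$. As $\varepsilon=0$, the map $\vb$ kills $Z$ and carries $X_i$ to multiplication by $y_i$.

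Conversely, the $X_i$ commute on $S^h/Z$ and are nilpotent. Let $y_i$ act by $X_i$ for $i>r$ and by zero for $i\le r'$. Then $S^h/Z$ is a $\C[y]$-module generated by $\e_0$ and killed by the $g_k$ and by a power of $\m$. So it is a quotient of $A'$, and $\vb:S^h/Z\to A'$ is an isomorphism.

The space $Z$ has a basis obtained by applying to the $\rho_j(X)$ words of length less than $h\dim S\le\delta^5$ in the $X_i$ and $y_{r'+1},\dots,y_r$. Finally, for $\alpha\in E_{r'}$, express $y_iy^\alpha\cdot\e_0$ in terms of this basis and the vectors $y^{\alpha'}\cdot\e_0$, $\alpha'\in E_{r'}$. Cramer's rule gives a small formula for $M^{(r')}$.
\end{proof}

\begin{theorem}\label{thm:zero}
For any $N$, there is a formula for $M$ in terms of $(a,\xi)$ of degree $(nd\delta)^{O(L)}$ and polynomial cost. There is an exact deflation with no new variables that satisfies the same bounds.
\end{theorem}
\begin{proof}
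Put $r_0=0$ and $r_1=1$. While $r_i<\kappa$, put
$$r_{i+1}=\begin{cases}\min(\kappa,2r_i)&\text{if } r_i\le(\log_2\delta)^2,\\ \min(\kappa,r_i^2)&\text{otherwise.}\end{cases}$$
There are at most $2L$ doublings. Squarings occur only if $\kappa>(\log_2\delta)^2$, and then there are at most $L$ of them, since $\kappa<\delta$. We check that Proposition~\ref{prop:step} applies to each pair $(r',r)=(r_i,r_{i+1})$.

For $r'=0$ take $q=\delta-1$. For $r'\ge1$ let $q$ be the largest integer with $\binom{q+r'}{q}\le\delta$. Then $1\le q<\delta$, and $\m^{q+1}A_{r'}=0$ by \eqref{eq:ES}. In a doubling step, $\binom{q+r-r'}{q}\le\binom{q+r'}{q}\le\delta$. In a squaring step, $2^{\min(q,r')}\le\binom{q+r'}q\le\delta$ forces $q\le\log_2\delta<\sqrt{r'}$. Hence $(r')^{q/2}\le(r'/q)^q\le\delta$, and
$$\binom{q+r-r'}{q}\le(r-r'+1)^q\le(r')^{2q}\le\delta^4 .$$

Starting from $M^{(\kappa)}=0$, we reach $M^{(0)}$ by composing $O(L)$ small formulas. One more changes the coordinates and the basis, and gives $M$. The last claim is Corollary~\ref{cor:pull} with $v=0$.
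\end{proof}

\subsection{Parametric multiplication matrices with few parameters}

To obtain intrinsic deflations, we replace $\fb$ by a system that depends only on $M$.

\begin{lemma}\label{lem:gens}
There are $p_1,\dots,p_N\in\Q[x]$, each of degree at most $\delta$, with at most $n\delta$ terms and no constant term, with the following property. Write
\begin{equation}\label{eq:lambda}
p_k(M)\e_0=\sum_{\alpha\in E\setminus\{0\}}\lambda^*_{k,\alpha}\e_\alpha .
\end{equation}
Then the system $\gb=(p_k-\sum_\alpha\lambda^*_{k,\alpha}x^\alpha)_k$ has an isolated root at the origin, with multiplication matrices $M$.
\end{lemma}
\begin{proof}
Translate $\xi$ to the origin. The differences between the monomials $x_ix^\alpha$, $\alpha\in E$, and their normal forms generate $Q$. The space $Q/\m Q$ has dimension at most $N$, so $N$ general rational combinations of these differences span it. By Nakayama's lemma they generate $Q$ locally.
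\end{proof}

\begin{theorem}\label{thm:intrinsic}
\begin{enumerate}
\item For any $N$, there is an intrinsic exact deflation with $N(\delta-1)$ new variables, of degree $(nd\delta)^{O(L)}$ and polynomial cost.
\item For $N=n$, there is a small intrinsic exact deflation with at most $3n(\delta-1)$ new variables.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Theorem~\ref{thm:zero} applied to $(\gb,0)$ gives a formula $\mu(\lambda)$ for $M$ in terms of $\lambda^*$. Let $G$ be the system \eqref{eq:lambda} with $(M,\lambda^*)$ replaced by $(\mu(\lambda),\lambda)$ and denominators cleared. A vector $\dot\lambda$ killed by the differentials of $\mu$ and $G$ is zero. Apply Corollary~\ref{cor:pull}.

(2) Theorem~\ref{thm:square}(2) applied to $(\gb,0)$ gives a system $F(\lambda,z,u)$ and a small formula $\mu(\lambda,u)$ for $M$, with at most $2n(\delta-1)$ variables $u$. Take $(\lambda,u)$ as new variables. Let $G$ consist of $F(\lambda,0,u)$ and of \eqref{eq:lambda}, substituted as before. If $(\dot\lambda,\dot u)$ is killed by the differentials of $\mu$ and $G$, then \eqref{eq:lambda} gives $\dot\lambda=0$, and then $F$ gives $\dot u=0$. Apply Corollary~\ref{cor:pull}.
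\end{proof}

For overdetermined systems, polynomial degree can be restored at the price of a factor $L$ in the number of variables. The argument is a dimension count and does not bound the cost.

\begin{theorem}\label{thm:compress}
For any $N$, there is an intrinsic exact deflation with $O(N\delta L)$ new variables, of degree $(Nd\delta)^{O(1)}$.
\end{theorem}
\begin{proof}
Let $\nu$ be the vector of entries of $M$, and let $m=N(\delta-1)$. By the proof of Theorem~\ref{thm:intrinsic}(1), $\nu$ has a formula of degree $H=(n\delta)^{O(L)}$ in terms of $\lambda^*\in\C^m$. Since $m+1\ge\max(n,\delta)$, we have $H\le(m+1)^l$ for an integer $l=O(L)$. Put $v=(l+2)m$ and $k=v^2$.

The monomials of degree at most $k$ in $\nu$ span a $\Q$-subspace $V\subset\C$. Putting them over a common denominator shows that
$$\dim_\Q V\le(kH+1)^m<(v+1)^{(l+2)m}=(v+1)^v\le\binom{k+v}{v}.$$
Let $C$ be a matrix of indeterminates with $v$ rows. The monomials of degree at most $k$ in the entries of $C\nu$ lie in the free $\Q[C]$-module $V\otimes\Q[C]$. They outnumber its rank. So there is a nonzero $P\in\Q[C,u]$ with $\deg_uP\le k$ and $P(C,C\nu)=0$ in $\C[C]$.

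Choose such a $P$ with $\deg_uP$ minimal. This degree is positive, so $\partial_{u_i}P\ne0$ for some $i$. By minimality, $(\partial_{u_i}P)(C,C\nu)\ne0$. Differentiating $P(C,C\nu)=0$ with respect to $C_{ij}$ gives
$$(\partial_{C_{ij}}P)(C,C\nu)+\nu_j\,(\partial_{u_i}P)(C,C\nu)=0\qquad\text{for all }j.$$
Specialize $C$ to a rational matrix $C^*$ at which $(\partial_{u_i}P)(C,C\nu)$ does not vanish. We obtain a formula $\mu(u)$ of degree at most $k$ for $\nu$ in terms of $u^*=C^*\nu$. Apply Corollary~\ref{cor:pull}, with $G$ the numerator of $u-C^*\mu(u)$.
\end{proof}

\section{Examples and lower bounds}\label{sec:ex}

The examples below have algebraically independent parameters. By constructibility, a finite list of systems that handles all rational values in a dense Zariski open set also handles these generic values. So the bounds apply to such methods for rational inputs too.

\subsection{Examples with many parameters}

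\begin{proposition}\label{prop:count}
For all $n$ and $\delta\ge2$ there is a square system for which every intrinsic exact deflation has $v\ge(n-1)(\delta-1)$. For every $k\ge1$ there is a system with $N=k(k+1)$ and $\delta=(k+1)^2$ for which every intrinsic exact deflation has $v\ge N(\sqrt\delta-1)^2$.
\end{proposition}
\begin{proof}
The number $v$ is at least the transcendence degree of $\Q(M)$, and this field does not depend on the primal basis. For the first claim, take $x_1^\delta$ and $x_i-\sum_{j=1}^{\delta-1}t_{ij}x_1^j$ for $2\le i\le n$.

For the second, use variables $x_1,\dots,x_k,y_1,\dots,y_k$. From each monomial $x_ix_j$ and $y_iy_j$ subtract a generic combination of the $k^2$ monomials $x_iy_j$. The resulting quadrics generate all cubics, because they do so when the $Nk^2$ parameters are zero. So the monomials $1,x_i,y_j,x_iy_j$ form a primal basis.

In both examples every parameter is an entry of $M$.
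\end{proof}

\subsection{A family of examples}

We now construct ideals whose generators have low degree in a parameter $t$, but whose multiplicity structure contains a very high power of $t$. Fix integers $r\ge2$ and $\Delta\ge(2r)^{r+1}$. For $1\le k\le r$ put
$$b_k=\bigl\lfloor\Delta^{1/(r+2-k)}/r\bigr\rfloor\ge2,\qquad j_k=rb_k .$$
Let $t$ be transcendental, $\tau_1=t$, and $\tau_k=\tau_{k-1}^{b_k}$ for $k\ge2$. Define $H$ by $t^H=\tau_1\cdots\tau_r$. Then
\begin{equation}\label{eq:H}
H\ge b_2\cdots b_r\ge(2r)^{-r}\Delta^{\sigma_r},\qquad \sigma_r=\tfrac12+\tfrac13+\dots+\tfrac1r .
\end{equation}
Identify $y=(y_0,\dots,y_r)$ with the polynomial $y(X)=\sum y_iX^i$. With $\n=(y_0,\dots,y_r)$, let
$$I_t=\sum_{k=1}^r y(\tau_k)\,\n^{j_k-1}+\n^{j_r+1}\subset\C[y].$$
Let $W_j$ be the $\Q$-span of the $t^iy^\alpha$ with $0\le i\le r$ and $|\alpha|=j$.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}
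\item The colength of $I_t$ is at most $(r+1)\Delta$.
\item Modulo $I_t$ we have $(-1)^ry_0y_r^{j_r-1}\equiv t^Hy_r^{j_r}\not\equiv0$.
\item Each graded piece $(I_t)_j$ is spanned over $\C$ by elements of $W_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le k\le r$ let $V_k$ be the linear space $y(\tau_1)=\dots=y(\tau_k)=0$. Its points are $y(X)=q(X)\prod_{i\le k}(X-\tau_i)$, and the $r+1-k$ coefficients of $q$ are coordinates on it. For $j\le j_r$ we have $(I_t)_j=I(V_k)_j$, where $k$ is the number of indices $i$ with $j_i\le j$. So the colength is at most $1+\sum_{k=1}^rj_k^{r+2-k}\le1+r\Delta$. On the line $V_r$ we have $y_0=(-1)^rt^Hy_r$, and $y_r$ is a coordinate. This proves (1) and (2).

For (3) we prove the following for $0\le k<r$:
\begin{quote}
$(*_k)$ If $|\alpha|=j\ge j_{k+1}$ and $0\le i\le r$, then the function $\tau_{k+1}^iq^\alpha$ on $V_k$ is the restriction of an element of $W_j$.
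\end{quote}
The case $k=0$ is the definition of $W_j$. Assume $(*_k)$ with $k+1<r$, and put $e=r-k$. On $V_{k+1}$ we have $q=(X-\tau)\tilde q$ with $\tau=\tau_{k+1}$.

Regard $\tau$ and the $e$ coefficients of $\tilde q$ as indeterminates. The elements $\tau^iq^\beta$ with $i<e$ and $|\beta|=j$ lie in the $\Q$-span of the $\tau^i\tilde q^\alpha$ with $i<e+j$ and $|\alpha|=j$. They are linearly independent, because a polynomial of degree less than $e$ in $\tau$ that vanishes at all $e$ roots of a general $q$ is zero. Since
$$e\binom{j+e}{e}=(e+j)\binom{j+e-1}{e-1},$$
the two families have the same span. So, by $(*_k)$, every $\tau_{k+1}^i\tilde q^\alpha$ with $i\le j$ is the restriction of an element of $W_j$. For $j\ge j_{k+2}=rb_{k+2}$ this includes $\tau_{k+2}^i\tilde q^\alpha$ for $i\le r$, which is $(*_{k+1})$.

By $(*_k)$, for $j\ge j_{k+1}$ the functions $q(\tau_{k+1})q^\alpha$ with $|\alpha|=j-1$ lift to $W_j$. These lifts span $I(V_{k+1})_j$ modulo $I(V_k)_j$. Collecting them over $k$ proves (3) for $j\le j_r$, and the case $j>j_r$ is trivial.
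\end{proof}

We next combine many copies of $I_t$ in one square system.

\begin{proposition}\label{prop:bezout}
Let $l\ge0$. Put $m=(\lfloor j_1/l\rfloor+1)^l$ if $l\ge1$, and $m=1$ if $l=0$. There is a square system in $n=(l+1)(r+1)$ variables with an isolated root at the origin such that
$$d\le j_r+1,\qquad \max(m,j_r+1)\le\delta\le n!\,m(r+1)\Delta,$$
and such that every exact deflation of degree $D$ with $v$ new variables satisfies
\begin{equation}\label{eq:bezout}
H^m\le(rD)^v\,(4r\delta^2D)^m .
\end{equation}
\end{proposition}
\begin{proof}
\emph{The ideal.} Let $x=(y^{(0)},\dots,y^{(l)})$ consist of $l+1$ copies of $y$. Let $\omega$ range over the $m$ points of $\{0,\dots,\lfloor j_1/l\rfloor\}^l$, which is a single point if $l=0$. Define $\pi_\omega:\C[x]\to\C[y]$ by $y^{(0)}\mapsto y$ and $y^{(i)}\mapsto\omega_iy$. Take algebraically independent numbers $t=(t_\omega)$ and put
$$I=\bigcap_\omega\pi_\omega^{-1}(I_{t_\omega}).$$
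This homogeneous ideal has colength at most $m(r+1)\Delta$ and contains all forms of degree $j_r+1$.

The map $(\pi_\omega)_\omega$ is defined over $\Q$, and it is surjective in each degree $j\ge j_1$. Indeed, its image contains $(\omega^\beta y^\alpha)_\omega$ whenever $|\beta|\le|\alpha|=j$, and the Lagrange polynomials of the grid have degree at most $j_1$. In degrees $j<j_1$, the ideal $I$ is the kernel of this map.

By Lemma~\ref{lem:gadget}(3), $I$ therefore has generators $g_i\in\Q[t,x]$ of degree at most $r$ in $t$ and at most $j_r+1$ in $x$. Let $P_\omega,P'_\omega\in\Q[x]$ be forms of degree $j_r$ that $\pi_\omega$ maps to $y_r^{j_r}$ and $(-1)^ry_0y_r^{j_r-1}$, and that all other $\pi_{\omega'}$ map to zero. Then
\begin{equation}\label{eq:rel}
P'_\omega\equiv t_\omega^HP_\omega\pmod I,
\end{equation}
and the $P_\omega$ are linearly independent modulo $I$. In particular the colength of $I$ is at least $\max(m,j_r+1)$.

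\emph{The system.} Let $\fb$ consist of $n$ general rational combinations of the $g_i$. Locally at the origin they generate a reduction of $I$, so $\delta$ is the Hilbert--Samuel multiplicity $e(I)$ \cite{NR}. Lech's inequality \cite{Lech} states that $e(I)\le n!\dim\C[x]/I$. Together with $Q\subset I$, this gives the bounds on $\delta$.

\emph{The inequality.} By \eqref{eq:rel}, $t_\omega^H$ is the unique $\theta$ for which
$$\theta\,P_\omega(M)\e_0+\sum_ig_i(M)\zeta_i=P'_\omega(M)\e_0$$
is solvable in vectors $\zeta_i\in\C^\delta$. This linear system has $\delta$ rows, and its entries have degree at most $j_r+1+r\le2\delta$ in $(M,t)$. A given deflation expresses $(M,t)$ in terms of $(t,u^*)$ in degree at most $2rD$. By Cramer's rule,
\begin{equation}\label{eq:tH}
t_\omega^H=U_\omega(t,u^*)/U'_\omega(t,u^*)
\end{equation}
for polynomials $U_\omega,U'_\omega$ over $\Q$ of degree at most $4r\delta^2D$.

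Let $\mathbf t$ be $m$ indeterminates. Choose $v$ of the equations $F(a(\mathbf t),0,u)=0$ whose Jacobian matrix in $u$ is invertible at $(t,u^*)$. They have degree at most $rD$, and they show that $u^*$ is algebraic over $\Q(t)$. Add the $m$ equations $U_\omega(\mathbf t,u)=t_\omega^HU'_\omega(\mathbf t,u)$. We get a square system in $(\mathbf t,u)$ over the field $\mathbb K$ generated by the $t_\omega^H$.

The root $(t,u^*)$ of this system is simple. To see this, extend the derivations $\partial/\partial t_\omega$ to $\Q(t,u^*)$. Applied to $(t,u^*)$, they give a basis of the tangent space of the first $v$ equations. By \eqref{eq:tH}, the differentials of the $U_\omega/U'_\omega$ have, in this basis, the diagonal matrix with entries $Ht_\omega^{H-1}\ne0$.

All conjugates of $(t,u^*)$ over $\mathbb K$ are then simple roots. There are at least $[\Q(t):\mathbb K]=H^m$ of them, and B\'ezout's theorem gives \eqref{eq:bezout}.
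\end{proof}

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item For all $C,\epsilon>0$ there is an $n$, and there are square systems in $n$ variables with $d\le\delta$ and $\delta\to\infty$, for which every exact deflation of degree at most $\delta^C$ has at least $\delta^{1-\epsilon}$ new variables.
\item There are square systems with $n,d\le\delta$ and $\delta\to\infty$ for which every exact deflation without new variables has degree at least $\delta^{(1-o(1))\ln\ln\delta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose an integer $h>1/\epsilon$, and then $r$ with $\sigma_r>(2C+2)(h+1)$. Apply Proposition~\ref{prop:bezout} with $l=h(r+1)$, and let $\Delta\to\infty$. Then $m=\Theta(\Delta^h)$ and $\delta=O(\Delta^{h+1})$, with constants depending on $h$ and $r$. If $D\le\delta^C$ and $v\le m$, then \eqref{eq:bezout} gives
$$H\le4r^2\delta^{2C+2}=O\bigl(\Delta^{(2C+2)(h+1)}\bigr).$$
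For large $\Delta$ this contradicts \eqref{eq:H}. Hence $v>m$. Since $h/(h+1)>1-\epsilon$, we have $m\ge\delta^{1-\epsilon}$ for large $\Delta$.

(2) Take $l=0$ and $\Delta=\lceil\exp(r\ln^2r)\rceil$, and let $r\to\infty$. Both $(r+1)!\,(r+1)$ and $(2r)^{r+1}$ are $\Delta^{o(1)}$, so $\sqrt\Delta/2\le\delta\le\Delta^{1+o(1)}$. Moreover $\sigma_r\sim\ln r\sim\ln\ln\Delta$. With $v=0$ and $m=1$, \eqref{eq:bezout} and \eqref{eq:H} give
\[
D\ge\frac{H}{4r\delta^2}\ge\Delta^{(1-o(1))\ln\ln\Delta}\ge\delta^{(1-o(1))\ln\ln\delta}.\qedhere
\]
\end{proof}

\end{document}
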